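\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
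\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\sVect}{\mathrm{sVect}}
\newcommand{\adCob}{\check{\mathrm{C}}\mathrm{ob}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\FPdim}{FPdim}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\raggedbottom

\title{Hennings Invariants and 2+1-TQFTs Without Factorizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, all Hennings and Lyubashenko invariants, renormalized or not, extend to $2+1$-TQFTs with values in super vector spaces, up to a rescaling of the trace. The ribbon category need not be factorizable, and the modified trace may live on any ideal. In particular, the original Hennings invariant extends to a monoidal functor on all cobordisms. We show that the transparent objects of a twist non-degenerate category are always the representations of a finite group $G$. In characteristic $p$, the invariant built on projective objects extends if and only if $p$ does not divide $|G|$.
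\end{abstract}

\maketitle

\section{Introduction}

A $2+1$-TQFT is a symmetric monoidal functor on a category of 3-dimensional cobordisms \cite{A88}. Its values on closed manifolds form a numerical invariant, and one may ask which invariants arise in this way. Those of Reshetikhin and Turaev do \cite{T94}. Their non-semisimple analogues, due to Hennings \cite{H96} and Lyubashenko \cite{L95a}, vanish on $S^1 \times S^2$. This number should be the dimension of the space of the sphere, so in characteristic zero there is no extension with values in vector spaces. Kerler \cite{K98} responded by weakening functoriality, and Kerler and Lyubashenko \cite{KL01} by allowing only connected surfaces.

De Renzi, Geer and Patureau-Mirand \cite{DGP18} renormalized the Hennings invariant by a modified trace. Their invariant exists for every finite-dimensional non-degenerate unimodular ribbon Hopf algebra, and they extended it to a TQFT for factorizable ones. With Gainutdinov and Runkel \cite{DGGPR22} they later defined an invariant $\rL'_{\cC,\cI}$ for every twist non-degenerate finite unimodular ribbon category $\cC$ and every modified trace $\rt$ on an ideal $\cI \subseteq \cC$. The choice $\cI = \cC$ gives back the invariants of Hennings and Lyubashenko. The choice of the projective ideal $\cI = \Proj$ gives those of \cite{DGP18}. A TQFT is obtained in \cite{DGGPR22} under two further assumptions: $\cC$ is factorizable, and $\cI = \Proj$. This TQFT has since been extended down to circles \cite{La25,DR26} and realized on the boundary of a 4-dimensional theory \cite{CGHP26,Ha25}, under the same two assumptions.

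In this paper we remove both of them. Let $\adCob_{\cC,\cI}$ be the category of admissible cobordisms, recalled in Subsection \ref{SS:cob}. We say that $\rL'_{\cC,\cI}$ \emph{extends to a TQFT} if there are a symmetric monoidal functor on $\adCob_{\cC,\cI}$ and a constant $c \neq 0$ such that the functor takes the value $c\,\rL'_{\cC,\cI}(M)$ on every closed connected $M$. The constant amounts to a normalization of $\rt$. We write $\cK$ for the quotient of the coend of $\cC$ by the radical of its Hopf pairing.

\begin{theorem}\label{T:main}
Let $\cC$ be a twist non-degenerate finite unimodular ribbon category over an algebraically closed field of characteristic $p \geq 0$, and let $\rt$ be a non-zero modified trace on an ideal $\cI$.
\begin{enumerate}
\item The M\"uger center $\cE$ of $\cC$ has trivial twist, and $\cE \simeq \Rep(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$.
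\item If $p = 0$, or more generally if $p \nmid |G|$, then $\rL'_{\cC,\cI}$ extends to a TQFT with values in finite-dimensional super vector spaces. For $\cI = \Proj$ this TQFT takes values in $\cE$. It then sends a connected surface of genus $g$ with points of total color $X$ to the largest transparent quotient of $\cK^{\otimes g} \otimes X$.
\item If $p$ divides $|G|$, then $\rL'_{\cC,\Proj}$ extends to no TQFT with values in super vector spaces.
\item If $p = 0$, then $\rL'_{\cC,\cI}$ extends to a TQFT with values in ordinary vector spaces if and only if $\cI = \Proj$ and $z = 1$.
\end{enumerate}
\end{theorem}

The factorizable case is $G = 1$. For $\cI = \Proj$ we then recover the TQFT of \cite{DGP18,DGGPR22}. The case $\cI = \cC$ deserves a separate statement, since it involves no admissibility condition.

\begin{corollary}\label{C:Hennings}
The original invariants of Hennings and Lyubashenko extend to TQFTs on the whole rigid category of cobordisms with signature defects, with values in finite-dimensional super vector spaces. This holds always in characteristic zero, and it holds in every characteristic for those which vanish on $S^1 \times S^2$.
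\end{corollary}

The classical obstruction only says that the spaces of such a TQFT have superdimension zero. Theorem \ref{T:main} settles the extension problem for all the invariants of \cite{DGGPR22} in characteristic zero, and for those based on $\Proj$ in every characteristic. When $p$ divides $|G|$ and $\cI \neq \Proj$, we only obtain the sufficient condition of Theorem \ref{T:large}.

The proof has three parts:
\begin{enumerate}
\item In Section \ref{S:transparent} we use a red meridian to produce a normalized integral on the coend of $\cE$, and we deduce the structure of $\cE$;
\item In Section \ref{S:TQFT} we treat $\cI = \Proj$. The universal construction of \cite{BHMV95} is not monoidal when $G \neq 1$, so we let transparent edges have free ends and we carry out the construction inside $\cE$;
\item In Section \ref{S:large} we treat larger ideals. Their invariants vanish whenever a gluing creates a loop of connected components. We tensor with a 2-dimensional TQFT which vanishes in exactly the same situations.
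\end{enumerate}
Section \ref{S:examples} contains the obstructions and some examples. These include the logarithmic Hennings invariant of \cite{BBG18}, which \cite{DGP18} leaves without a TQFT.

Several ideas come from earlier work. The outline of Section \ref{S:TQFT} follows \cite{DGP18,DGGPR22}. Grading the universal construction in order to restore monoidality is an idea of \cite{BCGP16}, where transparent invertible objects play this role. Brugui\`eres \cite{B00} and M\"uger \cite{M00} remove the transparent objects of a semisimple category by modularization, and \cite{GLO18} does so for small quantum groups. We do not use this procedure, which is unavailable for $z \neq 1$. The quotient $\cK$ goes back to Lyubashenko \cite{L95a,L95b}, and it is related to $\cE$ in \cite{Dec25}. The descent in Proposition \ref{P:center} is in the spirit of \cite{CEO24}. The vanishing used in Section \ref{S:large} is the one underlying Kerler's half-projective TQFTs \cite{K98}. Two-dimensional theories which vanish in positive genus were related to super vector spaces in \cite{KOK22}.

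\section{Transparent objects of twist non-degenerate ribbon categories}\label{S:transparent}

In this section we fix notation, determine the M\"uger center, and prove the algebraic lemmas needed later.

\subsection{Bichrome graphs and renormalized invariants}\label{SS:recall}

We work over an algebraically closed field $\kk$ of characteristic $p \geq 0$, with the terminology of \cite{EGNO15}. The material of this subsection is taken from \cite[Sections 2 and 3]{DGGPR22}.

Let $\cC$ be a finite unimodular ribbon category with twist $\theta$. Its projective objects are also injective. We denote by $Q$ a projective generator and by $P_V$ the projective cover of a simple object $V$. An object is \emph{transparent} if its double braiding with every object is the identity. Transparent objects form the \emph{M\"uger center} $\cE$, a finite symmetric tensor category closed under subquotients.

A \emph{modified trace} on an ideal $\cI$ is a family of linear forms $\rt_X$ on $\End(X)$, for $X \in \cI$, which is cyclic and compatible with partial traces. Every non-zero ideal contains $\Proj$. The ideal $\Proj$ has a non-zero modified trace, unique up to a scalar. For this trace, the pairing
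\begin{equation}\label{E:perfect}
\cC(X,P) \times \cC(P,X) \to \kk, \qquad (y,x) \mapsto \rt_P(y \circ x)
\end{equation}
is perfect for all $P \in \Proj$ and $X \in \cC$ \cite{GKP22}. When $\cI = \Proj$ we fix $\epsilon_{\one} : P_{\one} \to \one$ and $\eta_{\one} : \one \to P_{\one}$ with $\rt_{P_{\one}}(\eta_{\one} \circ \epsilon_{\one}) = 1$.

The coend $\cL = \int^X X^* \otimes X$ has structure morphisms $i_X : X^* \otimes X \to \cL$, and $i_Q$ is an epimorphism. It is a Hopf algebra, with product $m$ induced by $i_{X \otimes Y}$ and with
\[
\Delta \circ i_X = (i_X \otimes i_X) \circ (\id \otimes \coev_X \otimes \id), \qquad \epsilon \circ i_X = \ev_X.
\]
A clasp between two arcs defines a Hopf pairing $\omega$ on $\cL$. The quotient $\pi : \cL \to \cK$ by the radical of $\omega$ is a morphism of Hopf algebras, and $\omega$ induces an isomorphism $\cK \cong \cK^*$. We fix a non-zero two-sided integral $\Lambda : \one \to \cL$. For any Hopf algebra in $\cC$, the coproduct of a non-zero integral is a non-degenerate copairing \cite[Section 4.2]{KL01}.

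A \emph{bichrome graph} has blue edges and coupons, labeled by objects and morphisms of $\cC$, and unlabeled red cycles. A red cycle may pass through bichrome coupons. One of the two kinds of such coupons has an outgoing blue leg of color $\cL$. To evaluate a graph, one opens each red cycle at a point and colors it by an object $X$. Its coupons are labeled by $i_X$, or by the corresponding morphism of the end. The Reshetikhin--Turaev functor then gives a dinatural family, hence a morphism with one input $\cL$ for each cycle. Inserting $\Lambda$ in these inputs defines a functor $F_\Lambda$, which does not depend on where the cycles are opened. We use the following properties.
\begin{enumerate}
\item[(F1)] Sliding an edge over a red knot does not change $F_\Lambda$.
\item[(F2)] A transparent edge can be passed through any other edge.
\item[(F3)] In the presence of a blue edge of projective color $V$, a red cycle can be turned blue, by a modification near the cycle and near a path joining it to that edge. Indeed, $\Lambda \otimes \id_V$ lifts along $i_Q \otimes \id_V$.
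\end{enumerate}

Let $\Delta_\pm$ be the values of the red unknots with framing $\pm 1$. From now on $\cC$ is \emph{twist non-degenerate}, which means $\Delta_+ \Delta_- \neq 0$. Choose $\cD$ with $\cD^2 = \Delta_+ \Delta_-$ and set $\delta = \Delta_+/\cD$. A closed graph is \emph{admissible} if it has a blue edge with color $V \in \cI$. Cutting this edge and applying $\rt_V \circ F_\Lambda$ gives an isotopy invariant $F'$. For $\cI = \cC$ every graph counts as admissible. Let $T$ be an admissible graph in a closed connected oriented 3-manifold $M$, and let $L$ be a red surgery link for $M$ with $\ell$ components and signature $\sigma$. Then
\[
\rL'_{\cC,\cI}(M,T) = \cD^{-1-\ell} \delta^{-\sigma} F'(L \cup T)
\]
is an invariant of $(M,T)$ \cite[Theorem 3.8]{DGGPR22}. We abbreviate it to $\rL'$.

\subsection{Red meridians}

Let $\chi_X \in \End(X)$ be the value of an $X$-colored strand encircled by a $0$-framed red meridian. This is a natural endomorphism of the identity functor. Let $f_\chi : \cL \to \one$ be defined by $f_\chi \circ i_X = \ev_X \circ (\id \otimes \chi_X)$.

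\begin{lemma}\label{L:meridian}
For all $X \in \cC$ and $e \in \cE$ the following hold.
\begin{enumerate}
\item $\theta_e = \id_e$.
\item $\chi_{X \otimes e} = \chi_X \otimes \id_e$ and $\chi_{e \otimes X} = \id_e \otimes \chi_X$.
\item The image of $\chi_X$ is transparent.
\item $f_\chi \circ \Lambda = \Delta_+ \Delta_-$. In particular $\chi_Q \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Slide an $e$-colored strand over a split red unknot with framing $+1$, and unlink it by (F2). This gives $\Delta_+ \id_e = \Delta_+ \theta_e$, which proves (1). Statement (2) follows from (F2).

Sliding a $Y$-colored strand over the meridian of an $X$-colored one makes it turn once around the latter. So $\chi_X \otimes \id_Y$ is unchanged by composition with the double braiding. Since $\otimes$ is exact, this proves (3).

The scalar $f_\chi \circ \Lambda$ is the value of the red Hopf link with framings $(0,0)$. By (1) and (3) we have $\theta_X \circ \chi_X = \chi_X$, so the Hopf link with framings $(0,1)$ has the same value. The latter is obtained by a slide from the unlink with framings $(1,-1)$. Finally, if $\chi_Q = 0$ then $\chi = 0$, since every object is a quotient of a sum of copies of $Q$.
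\end{proof}

\subsection{The M\"uger center}

Let $\cL_\cE$ be the coend of $\cE$. It is a commutative Hopf algebra in $\cE$. We call an integral $\one \to \cL_\cE$ \emph{normalized} if its composition with the counit is $1$.

\begin{lemma}\label{L:normalized}
The Hopf algebra $\cL_\cE$ has a normalized integral.
\end{lemma}

\begin{proof}
Factor $\chi_X = b_X \circ a_X$ through its image $e_X \in \cE$. This factorization is natural in $X$. Hence the morphisms $i^\cE_{e_X} \circ (b_X^* \otimes a_X)$ are dinatural, and they define $r : \cL \to \cL_\cE$ with $\epsilon_\cE \circ r = f_\chi$. Let $j : \cL_\cE \to \cL$ be the canonical morphism. Lemma \ref{L:meridian}(2) gives
\[
r \circ m \circ (\id \otimes j) = m_\cE \circ (r \otimes \id).
\]
Precomposing with $\Lambda \otimes \id$ shows that $r \circ \Lambda$ is an integral. Its counit is $\Delta_+ \Delta_- \neq 0$.
\end{proof}

Let $G$ be a finite group with a central element $z$ such that $z^2 = 1$, where $z = 1$ if $p = 2$. We write $\Rep(G,z)$ for the category of finite-dimensional representations of $G$, seen as super vector spaces with parity operator $z$. We will use three known results on a finite symmetric tensor category $\cF$.
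\begin{itemize}
\item If $p = 0$, then $\cF$ has a symmetric tensor functor to $\sVect$ \cite{De02}.
\item If $p > 2$, the same holds provided $\cF$ is integral and tensor products of simple objects are semisimple \cite{EG21a}.
\item If $p = 2$ and tensor products of simple objects are semisimple, then $\cF$ has a symmetric tensor functor to $\mathrm{Ver}_4^+$ \cite{EG21b}. This is the category of modules over $\kk[d]/(d^2)$, with $d$ primitive and R-matrix $1 \otimes 1 + d \otimes d$.
\end{itemize}

\begin{proposition}\label{P:center}
A finite symmetric tensor category $\cE$ whose coend has a normalized integral is equivalent to $\Rep(G,z)$ for some finite group $G$.
\end{proposition}

\begin{proof}
We start with two observations. First, if $\Lambda_\cE$ is a normalized integral, then $(\id \otimes S) \circ \Delta \circ \Lambda_\cE$ is a separability idempotent for $\cL_\cE$. Second, the hypothesis passes to $\cF$ along any surjective symmetric tensor functor $F : \cE \to \cF$. Indeed, every object of $\cF$ is a subquotient of some $F(X)$, so the canonical Hopf morphism $F(\cL_\cE) \to \cL_\cF$ is an epimorphism.

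Write $\cL_\cE$ as a product of indecomposable separable commutative algebras. Suppose that one factor $A$ is not isomorphic to $\one$. Every $A$-module is a summand of a free one. So the $A$-modules form a finite symmetric tensor category $\cE_A$, and the free module functor $\cE \to \cE_A$ is surjective. By \cite[Lemma 6.2.4]{EGNO15},
\[
\FPdim \cE_A = \FPdim \cE / \FPdim A \leq \tfrac12 \FPdim \cE.
\]
This step can be repeated only finitely many times. We thus reach a surjective functor $\cE \to \cF$ such that $\cL_\cF$ is a sum of copies of $\one$.

Let $X \in \cF$ be simple. The morphism $i_X$ is the image, under the exact functor $\otimes : \cF \boxtimes \cF \to \cF$, of a non-zero morphism from the simple object $X^* \boxtimes X$ to $\int^Y Y^* \boxtimes Y$. Hence $i_X$ is a monomorphism, and $X^* \otimes X$ is a sum of copies of $\one$. Since $\End(X) = \kk$, there is exactly one copy. So all simple objects of $\cF$ are invertible, and the results quoted above apply to $\cF$.

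If $p = 2$, the resulting functor $\cE \to \mathrm{Ver}_4^+$ is not surjective. Indeed, the coend of $\mathrm{Ver}_4^+$ is the algebra $\kk[x]/(x^2)$, which has no normalized integral. The functor therefore lands in the only proper tensor subcategory, which is $\Vect$.

In every characteristic we have found a symmetric tensor functor from $\cE$ to $\sVect$, or to $\Vect$ if $p = 2$. By Tannakian reconstruction \cite{De90}, $\cE \simeq \Rep(G,z)$ for the finite supergroup scheme $G$ whose algebra of functions is the image of $\cL_\cE$. A separable commutative superalgebra is a product of copies of $\kk$, so $G$ is a finite group.
\end{proof}

This proves Theorem \ref{T:main}(1). By Maschke's theorem, $\cE$ is semisimple if and only if $p \nmid |G|$. Since the twist of $\cE$ is trivial, the dimension $d_e$ of $e \in \cE$ in the ribbon category $\cC$ is its superdimension. If $\cE$ is semisimple and $e$ is simple, then $d_e \neq 0$.

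\subsection{Meridians and modified traces}

The next three lemmas correspond to the three cases in Theorem \ref{T:main}.

Suppose first that $\cI = \Proj$. For $P \in \Proj$ and $e \in \Irr \cE$, let $(x_{e,i})_i$ and $(y_{e,i})_i$ be bases of $\cC(P,e)$ and $\cC(e,P)$ which are dual for \eqref{E:perfect}.

\begin{lemma}\label{L:cutting}
If $\cI = \Proj$ and $\cE$ is semisimple, there is $\zeta \in \kk^\times$ such that
\[
\chi_P = \zeta \sum_{e \in \Irr \cE} d_e \sum_i y_{e,i} \circ x_{e,i} \qquad \text{for all } P \in \Proj.
\]
\end{lemma}

\begin{proof}
For $V$ simple, the image of $\chi_{P_V}$ is a semisimple transparent quotient of $P_V$. So it is zero if $V \notin \cE$. If $V = e \in \cE$, then $\cC(P_e,e)$ and $\cC(e,P_e)$ have dimension one, and $\chi_{P_e} = c_e \, y_{e,1} \circ x_{e,1}$ for some scalar $c_e$. By cyclicity of $\rt$, the sum $\sum_i y_{e,i} \circ x_{e,i}$ is natural in $P$. Therefore
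\[
\chi_P = \sum_e c_e \sum_i y_{e,i} \circ x_{e,i}, \qquad \rt_P(\chi_P) = \sum_e c_e \dim \cC(P,e)
\]
for every projective $P$. Take $P = P_{\one} \otimes e$. For $e' \in \Irr \cE$, the dimension of $\cC(P,e')$ is the multiplicity of $\one$ in $e' \otimes e^*$. Hence $\rt_P(\chi_P) = c_e$. On the other hand, Lemma \ref{L:meridian}(2) and the partial trace property give $\rt_P(\chi_P) = d_e c_{\one}$. So we can take $\zeta = c_{\one}$, which is non-zero because $\chi_Q \neq 0$.
\end{proof}

\begin{lemma}\label{L:nilpotent}
If $\cI = \Proj$ and $\cE$ is not semisimple, there is a nilpotent $f \in \End(Q)$ with $\rt_Q(\chi_Q \circ f) \neq 0$.
\end{lemma}

\begin{proof}
Suppose not. The Jacobson radical of $\End(Q)$ is a nilpotent ideal, so \eqref{E:perfect} gives $\chi_Q \circ f = 0$ for every $f$ in it. The images of these $f$ generate the radical of $Q$. Hence $b = \im \chi_Q$ is semisimple, and so is $\im \chi_P$ for every projective $P$. For $e \in \cE$ and $P = Q \otimes b^* \otimes e$, this image is $b \otimes b^* \otimes e$ by Lemma \ref{L:meridian}(2). Since $b \neq 0$, it has $e$ as a quotient. So every $e \in \cE$ is semisimple, a contradiction.
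\end{proof}

\begin{lemma}\label{L:large}
If $\cI \neq \Proj$, then $\rt$ vanishes on $\Proj$. If moreover $\cE$ is semisimple, then
\begin{equation}\label{E:vanishing}
\rt_Y(\chi_Y \circ h) = 0 \qquad \text{for all } Y \in \cI \text{ and } h \in \End(Y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\rt$ is non-zero on $\Proj$, so that \eqref{E:perfect} is perfect. Let $X \in \cI$. Choose an epimorphism $q : P \to X$ and a monomorphism $\iota : X \to J$ with $P$ and $J$ projective. The linear form $y \mapsto \rt_P(y \circ q) = \rt_X(q \circ y)$ on $\cC(X,P)$ vanishes on the kernel of the map $y \mapsto \iota \circ q \circ y$ to $\cC(X,J)$. So there is $s : J \to X$ such that
\[
\rt_P(y \circ q) = \rt_J(\iota \circ q \circ y \circ s) = \rt_P(y \circ s \circ \iota \circ q)
\]
for all $y$. Then $q = s \circ \iota \circ q$, whence $s \circ \iota = \id_X$ and $X$ is projective. This proves the first claim.

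Now let $q : P \to Y$ be an epimorphism with $P$ projective. It restricts to an epimorphism $\im \chi_P \to \im \chi_Y$, which splits if $\cE$ is semisimple. So $\chi_Y$ factors through $P$, and \eqref{E:vanishing} follows from cyclicity.
\end{proof}

\section{2+1-TQFTs with values in the M\"uger center}\label{S:TQFT}

In this section we prove Theorem \ref{T:main}(2) for $\cI = \Proj$. The first two subsections apply to every ideal.

\subsection{Cobordism category and surgery}\label{SS:cob}

We use the cobordisms of \cite[Section 4]{DGGPR22}. An object of $\adCob_{\cC,\cI}$ is a closed oriented surface with a finite set of colored blue framed points and a Lagrangian subspace of its first homology. A morphism is the class of a cobordism equipped with a bichrome graph and a signature defect $n \in \Z$. We require every component disjoint from the incoming boundary to contain an admissible graph. Defects add under gluing, up to the usual Maslov index, and the tensor product is the disjoint union. On closed morphisms, $\rL'$ is multiplied over components, with an extra factor $\delta^n$.

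Cylinders which change the Lagrangian are invertible. So every object is isomorphic to a disjoint union of connected objects. The \emph{total color} of a connected object is the tensor product of the colors of its points, dualized at negative points.

We need two facts about $\rL'$.
\begin{enumerate}
\item[(S1)] The value of $\rL'$ depends on the part of a graph inside a ball only through its image under $F_\Lambda$, provided the ball meets no red edge along its boundary and a color from $\cI$ occurs outside it.
\item[(S2)] Let $M$ and $N$ be connected cobordisms with the same boundary. Write $M$ as the result of surgery on a link $L \subset N$, and let $T \subset M$ be a graph. In any closed admissible morphism, replacing $(M,T,n)$ by $(N, T \cup L, 0)$, with $L$ red, multiplies $\rL'$ by a non-zero scalar which does not depend on the rest of the morphism.
\end{enumerate}
The first follows from the definition. The second is the index 2 surgery axiom of \cite[Subsection 3.4]{DGP18} and \cite[Section 4]{DGGPR22}, whose proof is a count of components and signatures and does not use factorizability.

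Let $S_X$ be a sphere with one positive point of color $X$. If $X \in \cI$, then $S_X$ is dualizable, and its dual is the opposite sphere $\overline{S}_X$. For $f \in \End(X)$, let $C_f : S_X \to S_X$ be the cylinder with one coupon $f$. The categorical trace of $C_f^k$ is a graph in $S^1 \times S^2$, and
\begin{equation}\label{E:trace}
\rL'(\mathrm{tr}\, C_f^k) = \cD^{-2}\, \rt_X(\chi_X \circ f^k).
\end{equation}

\subsection{Connected surfaces}\label{SS:connected}

Let $\Sigma$ be a connected object. Consider the vector spaces freely generated by the connected morphisms $\varnothing \to \Sigma$ and $\Sigma \to \varnothing$. They are paired by $(M',M) \mapsto \rL'(M' \circ M)$. We denote by $\rU(\Sigma)$ and $\rU'(\Sigma)$ their respective quotients by the radicals of this pairing.

\begin{proposition}\label{P:connected}
The spaces $\rU(\Sigma)$ and $\rU'(\Sigma)$ are finite-dimensional and dual to each other. If $\cI = \Proj$ and $\Sigma$ has genus $g$ and total color $X$, then $\rU'(\Sigma) \cong \cC(X,\cK^{\otimes g})$.
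\end{proposition}

\begin{proof}
Take a Heegaard splitting $S^3 = H \cup_\Sigma H'$. Write $H'$ as a ball $B'$ with $g$ handles, with the marked points on $B'$. By (S2) it is enough to consider admissible graphs $T \subset H$ and arbitrary graphs $T' \subset H'$. Their pairing is a fixed non-zero multiple of $F'(T \cup T')$.

Suppose $T'$ is blue. Move its coupons into $B'$, so that the $j$-th handle carries parallel strands with some total color $Y_j$. The part of $T'$ in $B'$ gives a morphism $X \to \bigotimes_j Y_j^* \otimes Y_j$. Composing with the $i_{Y_j}$ we get
\[
\psi(T') \in \cC(X,\cL^{\otimes g}).
\]
If $T'$ has red cycles, we open and color them. The construction is dinatural in these colors, and we define $\psi(T')$ by inserting $\Lambda$.

The complement of $B'$ is a ball containing $T$ and the cores of the $g$ handles. Cut $T$ along an edge of color $V \in \cI$ and color the cores by arbitrary objects. This gives a dinatural family, hence a morphism $\Phi_T : \cL^{\otimes g} \otimes X^* \otimes V \to V$. For $\psi \in \cC(X,\cL^{\otimes g})$ with mate $\hat\psi : \one \to \cL^{\otimes g} \otimes X^*$, set
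\[
\beta_T(\psi) = \rt_V(\Phi_T \circ (\hat\psi \otimes \id_V)).
\]
Then $F'(T \cup T') = \beta_T(\psi(T'))$. Thus $\rU'(\Sigma)$ is a subquotient of $\cC(X,\cL^{\otimes g})$, which proves the first claim.

Now let $\cI = \Proj$. The second claim follows from three observations.

\emph{Every morphism $X \to \cL^{\otimes g}$ is of the form $\psi(T')$.} A red cycle running once through a handle and through one bichrome coupon contributes $\Delta \circ \Lambda$. Take one such cycle for each handle, and feed their blue legs and the marked points into a coupon $f : \cL^{\otimes g} \otimes X \to \one$. Then $\psi(T')$ is the contraction of $f$ with $g$ copies of $\Delta \circ \Lambda$. This copairing is non-degenerate.

\emph{We have $\beta_T(\psi) = 0$ for all $T$ if and only if $\pi^{\otimes g} \circ \psi = 0$.} By (F3) we may take $T$ blue. The handles of $H$ clasp those of $H'$ one by one. So each input $\cL$ of $\Phi_T$ enters through $\omega$, up to an antipode, and $\beta_T(\psi)$ depends only on $\pi^{\otimes g} \circ \psi$. Conversely, if $\pi^{\otimes g} \circ \psi \neq 0$, contracting $\psi$ with these clasps gives a non-zero morphism $\xi : \cL^{\otimes g} \otimes X \to \one$. Then $\xi \circ (i_Q^{\otimes g} \otimes \id_X)$ is an epimorphism, so $\epsilon_{\one}$ lifts along it to
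\[
\varphi : P_{\one} \to (Q^* \otimes Q)^{\otimes g} \otimes X.
\]
Let $T$ consist of a coupon $\eta_{\one}$ followed by a coupon $\varphi$, whose $Q$-colored legs run through the handles of $H$. Then $\beta_T(\psi) = \rt_{P_{\one}}(\eta_{\one} \circ \epsilon_{\one}) = 1$.

\emph{The epimorphism $\pi$ splits.} The endomorphism $\chi$ is obtained by pairing with $\Lambda$ through $\omega$, and $\chi \neq 0$. So $\pi \circ \Lambda$ is a non-zero integral of $\cK$, and $(\pi \otimes \pi) \circ \Delta \circ \Lambda$ is non-degenerate. Hence $(\pi \otimes \id) \circ \Delta \circ \Lambda$ defines a morphism $\cK^* \to \cL$ whose composition with $\pi$ is invertible.
\end{proof}

\subsection{Tagged cobordisms and universal construction}

For the rest of this section, $\cI = \Proj$ and $\cE$ is semisimple. We set
\[
\nu = \cD^2/\zeta, \qquad \kappa = \zeta/\cD.
\]

A \emph{tagged cobordism} is defined like a morphism of $\adCob_{\cC,\Proj}$, except that its graph may have finitely many \emph{tags}. A tag is a free end of a blue edge with transparent color, the edge being directed away from it. Tagged cobordisms are composed as usual. We write $|M| \in \cE$ for the tensor product of the colors of the tags of $M$. Different orderings of the tags are identified through the symmetry of $\cE$.

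Let $M$ be closed and connected. Given $u \in \cE(\one,|M|)$, add a coupon $u$ to $M$ and join its legs to the tags by arbitrary framed arcs. Call the result $M(u)$. In a surgery presentation, two choices of arcs differ by isotopies, crossing changes and full twists. So $\rL'(M(u))$ does not depend on the choice, by (F2) and Lemma \ref{L:meridian}(1). As $\cE$ is semisimple, there is a unique morphism
\[
\rZ(M) : |M| \to \one \qquad \text{with} \qquad \rZ(M) \circ u = \nu\, \rL'(M(u)) \quad \text{for all } u.
\]
It is compatible with reordering the tags. For a disconnected closed $M$, we define $\rZ(M)$ as the tensor product over its components.

We now work with possibly infinite-dimensional representations of $G$, graded by $z$. For an object $\Sigma$ set
\[
\cV(\Sigma) = \bigoplus_{M : \varnothing \to \Sigma} |M|, \qquad \cV'(\Sigma) = \bigoplus_{M' : \Sigma \to \varnothing} |M'|,
\]
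where the sums run over tagged cobordisms. The morphisms $\rZ(M' \circ M)$ define a pairing $\cV'(\Sigma) \otimes \cV(\Sigma) \to \one$. Let $\rV(\Sigma)$ and $\rV'(\Sigma)$ be the quotients by its radicals. We write $[M] : |M| \to \rV(\Sigma)$ for the canonical morphism, and similarly for $\rV'(\Sigma)$. A tagged cobordism $N : \Sigma \to \Sigma'$ induces a morphism
\[
\rV(N) : |N| \otimes \rV(\Sigma) \to \rV(\Sigma'), \qquad \rV(N) \circ (\id \otimes [M]) = [N \circ M].
\]
In particular $\rV$ is a functor on $\adCob_{\cC,\Proj}$. The morphisms $\rZ(M)$ identify $\rV(\varnothing)$ with $\one$, and $\rV(M) = \nu\, \rL'(M)$ for every closed connected morphism $M$ without tags.

The relations (S1), (S2) and (F3) hold for the classes $[M]$, because the arcs used to define $\rZ$ can avoid the region being modified. Tags in one component can also be fused. Namely, if $f$ is a morphism from $a \in \cE$ to the tensor product of their colors, we can join them to a coupon $f$ with a single new tag $a$. By the definition of $\rZ$, this replaces $[M]$ by its precomposition with $f$.

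\begin{proposition}\label{P:lax}
The formula $\mu \circ ([M] \otimes [N]) = [M \sqcup N]$ defines monomorphisms
\[
\mu : \rV(\Sigma) \otimes \rV(\Sigma') \to \rV(\Sigma \sqcup \Sigma'),
\]
which make $\rV$ a lax symmetric monoidal functor.
\end{proposition}

\begin{proof}
If $M' : \Sigma \sqcup \Sigma' \to \varnothing$ and $N : \varnothing \to \Sigma'$ are tagged cobordisms, then so is $M' \circ (\id \sqcup N) : \Sigma \to \varnothing$. So $\mu$ is well defined in the first variable, and likewise in the second. It is natural, associative and unital by construction. It is symmetric because exchanging $M$ and $N$ only reorders the tags. Finally, $\rV(\Sigma)$ embeds in $\prod_{M'} |M'|^*$, and $\rV(\Sigma')$ embeds in $\prod_{N'} |N'|^*$. So their tensor product embeds in $\prod_{M',N'} |M'|^* \otimes |N'|^*$. This embedding factors through $\mu$, by pairing with the cobordisms $M' \sqcup N'$.
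\end{proof}

\subsection{Index 1 surgery}

Let $P$ be projective. Let $B_P : \varnothing \to \overline{S}_P \sqcup S_P$ be the tube $S^2 \times [0,1]$ with one strand of color $P$. For $y : e \to P$, let $D_y : \varnothing \to S_P$ be a ball with a tag $e$ followed by a coupon $y$. For $x : P \to e$, let $D^x : \varnothing \to \overline{S}_P$ be a ball with a coupon $x$ whose output ends freely. This free end is a tag of color $e^*$.

\begin{proposition}\label{P:tube}
For every projective $P$ we have
\[
[B_P] = \kappa \sum_{e \in \Irr \cE} d_e \sum_i \, [D^{x_{e,i}} \sqcup D_{y_{e,i}}] \circ \coev_e,
\]
where $\coev_e : \one \to e^* \otimes e$ is the coevaluation.
\end{proposition}

\begin{proof}
We pair both sides with a tagged cobordism $M' : \overline{S}_P \sqcup S_P \to \varnothing$. Closed components of $M'$ contribute a common factor, so we discard them. All Maslov indices vanish for spheres.

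Suppose first that $M'$ is connected. After joining its tags to a coupon, we may assume it has none. Take a surgery presentation of $M'$ with its two spheres filled in, and a path between the two balls. Pairing with $D^x \sqcup D_y$ and $\coev_e$ puts a strand carrying $y \circ x$ along this path. The result is $\nu\, \rt_P(R \circ y \circ x)$ for some $R \in \End(P)$ independent of $x$ and $y$, in which we absorb all normalization factors. Pairing with $B_P$ instead puts a plain strand along the path and adds a $0$-framed meridian to the surgery link. The signature is unchanged, so the result is $\nu\, \cD^{-1} \rt_P(R \circ \chi_P)$. The two sides agree by Lemma \ref{L:cutting}.

Suppose now that $M' = M'_1 \sqcup M'_2$, with $M'_1$ bounding $\overline{S}_P$ and $M'_2$ bounding $S_P$. By fusing tags and by semisimplicity, we may assume that each has a single tag with simple color. Both sides then vanish unless these colors are $e$ and $e^*$ for some $e$. Surgery presentations of $M'_1$ and $M'_2$ inside balls give morphisms $\varphi : e \to P$ and $\psi : P \to e$. We absorb in them the respective factors $\cD^{-\ell} \delta^{n-\sigma}$. Precomposed with the coevaluation of the two tags of $M'$, the left-hand side gives
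\[
\nu\, \cD^{-1} \rt_P(\varphi \circ \psi).
\]
On the right-hand side only the terms indexed by $e$ contribute, and
\[
\rZ(M'_1 \circ D^x) = \frac{\nu\, \rt_P(\varphi \circ x)}{\cD\, d_e}\, \ev, \qquad
\rZ(M'_2 \circ D_y) = \frac{\nu\, \rt_P(y \circ \psi)}{\cD\, d_e}\, \ev.
\]
The two evaluations and the two coevaluations form a single loop, of value $d_e$. So the right-hand side gives
\[
\kappa\, \nu^2 \cD^{-2} \sum_i \rt_P(\varphi \circ x_{e,i})\, \rt_P(y_{e,i} \circ \psi) = \kappa\, \nu^2 \cD^{-2} \rt_P(\varphi \circ \psi).
\]
The two sides agree since $\kappa \nu = \cD$.
\end{proof}

\subsection{Monoidality and identification of TQFT spaces}

\begin{theorem}\label{T:monoidal}
The morphisms $\mu$ are isomorphisms.
\end{theorem}

\begin{proof}
By Proposition \ref{P:lax}, it is enough to show that the image of $[M]$ lies in the image of $\mu$, for every tagged $M : \varnothing \to \Sigma \sqcup \Sigma'$.

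We first reduce to connected $M$. Every component of $M$ contains an edge of some projective color $V$. The epimorphism $\epsilon_{\one} \otimes \id_V$ and the monomorphism $\eta_{\one} \otimes \id_V$ both split. By (S1), we may therefore assume that any given component contains a coupon $\epsilon_{\one}$, or a coupon $\eta_{\one}$, as we prefer. For $P = P_{\one}$, Proposition \ref{P:tube} reads
\[
[B_{P_{\one}}] = \kappa\, [D^{\epsilon_{\one}} \sqcup D_{\eta_{\one}}].
\]
So two components can be joined by a tube, at the cost of a non-zero scalar.

Choose connected manifolds $N$ and $N'$ bounding $\Sigma$ and $\Sigma'$. By (S2) we may assume that $M$ is supported by $N \# N'$, and by (F3) that its graph is blue. Push a projective edge across the connected sum sphere, and use (S1) to fuse all the strands crossing this sphere into one. Its color $P$ is projective. Thus $[M]$ is a multiple of $[(M_1 \sqcup M_2) \circ B_P]$, for tagged cobordisms $M_1 : \overline{S}_P \to \Sigma$ and $M_2 : S_P \to \Sigma'$. By Proposition \ref{P:tube}, this is a linear combination of morphisms which factor through
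\[
\mu \circ ([M_1 \circ D^x] \otimes [M_2 \circ D_y]). \qedhere
\]
\end{proof}

\begin{proposition}\label{P:spaces}
If $\Sigma$ is connected, of genus $g$ and total color $X$, then $\rV(\Sigma)$ is isomorphic to the largest transparent quotient of $\cK^{\otimes g} \otimes X$.
\end{proposition}

\begin{proof}
Let $a \in \Irr \cE$. By semisimplicity, the multiplicity spaces $\Hom(a,\rV'(\Sigma))$ and $\Hom(a^*,\rV(\Sigma))$ are paired non-degenerately. A closed component only contributes a factor $\rZ$, and tags can be fused. So these spaces are spanned by connected cobordisms with a single tag, of color $a$ and $a^*$ respectively.

To pair two such cobordisms, we join their tags by an arc crossing $\Sigma$ once, at a fixed point. Let $\Sigma_a$ be obtained from $\Sigma$ by adding this point, with color $a$. Up to the factor $\nu$, the pairing is that of Subsection \ref{SS:connected} for $\Sigma_a$. Proposition \ref{P:connected} gives
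\[
\Hom(a,\rV'(\Sigma)) \cong \rU'(\Sigma_a) \cong \cC(X \otimes a,\cK^{\otimes g}) \cong \cC(\cK^{\otimes g} \otimes X,a^*),
\]
where we used $\cK \cong \cK^*$. The dimension of the last space is the multiplicity of $a^*$ in the largest transparent quotient of $\cK^{\otimes g} \otimes X$.
\end{proof}

It follows that every $\rV(\Sigma)$ is finite-dimensional. We have thus constructed a symmetric monoidal functor $\rV : \adCob_{\cC,\Proj} \to \cE$ extending $\nu\, \rL'$. Composing with the forgetful functor to $\sVect$ proves Theorem \ref{T:main}(2) for $\cI = \Proj$. If $z = 1$, all the spaces are even. If $G = 1$, tags play no role and $\rV$ is the functor of \cite{DGGPR22}.

\section{2+1-TQFTs from larger ideals}\label{S:large}

In this section we construct a TQFT from any modified trace satisfying \eqref{E:vanishing}. We make no assumption on $p$ or on $G$.

\subsection{Non-separating surfaces}

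The next lemma is a version for modified traces of the vanishing found in \cite{O95,K98}.

\begin{lemma}\label{L:nonsep}
Let $M$ be a closed connected morphism. Suppose that it contains a closed connected non-separating surface $\Sigma$ which meets the graph only in blue edges, transversely. Then $\rL'(M) = \rt_Y(\chi_Y \circ h)$ for some $Y \in \cI$ and $h \in \End(Y)$.
\end{lemma}

\begin{proof}
After an isotopy, the total color $X$ of the intersection points lies in $\cI$. Let $g$ be the genus of $\Sigma$. Choose $g$ disjoint curves on $\Sigma$, away from the graph and with connected complement. Perform surgery along them, with the framing given by $\Sigma$. This compresses $\Sigma$ to a non-separating sphere $S$ in a new manifold $M_1$. We recover $M$ by surgery on the cores $K_1,\dots,K_g$ of the new solid tori. The sphere $S$ cuts each $K_j$ into two arcs, each of which returns to the side of $S$ from which it leaves.

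Cutting $M_1$ along $S$ gives a connected cobordism, which is obtained from $S^2 \times [0,1]$ by surgery on a link $L_0$. So $M$ is presented by the closure of a tangle in $D^2 \times [0,1]$, together with a $0$-framed red unknot around all the closing strands. The tangle consists of $L_0$, of the graph, and of two arcs for each $K_j$. One is a lower arc with both ends at the bottom, and the other is an upper arc with both ends at the top. We may assume that the two ends of each arc are adjacent.

Open $K_j$ at a point of its upper arc. Color the lower arc by $X_j$ and the upper one by $X'_j$, and compose the two top ends with $i_{X'_j}$. The resulting family is dinatural in all these colors. After inserting $\Lambda$ at the openings, and in the other red cycles of the tangle, it defines an endomorphism $h$ of $Y = \cL^{\otimes g} \otimes X \in \cI$.

To evaluate the closure we must instead take $X_j = X'_j$ and omit $i_{X'_j}$. The lower arc factors through $i_{X_j}$. We move this morphism backwards along the closing strands until it reaches the top of the upper arc. It passes through the red unknot by naturality of $\chi$. So the value of $F'$ is $\rt_Y(\chi_Y \circ h)$, and the normalization factor can be absorbed in $h$.
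\end{proof}

\subsection{Tensoring with an exterior algebra}

Let $A$ be the exterior algebra on two odd generators $\xi_1$ and $\xi_2$. Define an even linear form on it by
\[
\tau(1) = \tau(\xi_1 \xi_2) = 1, \qquad \tau(\xi_1) = \tau(\xi_2) = 0.
\]
The form $\tau(ab)$ is non-degenerate. So $A$ is a commutative Frobenius algebra in $\sVect$, and it defines a $1+1$-TQFT, whose value on the sphere is $\tau(1) = 1$. Adding a handle to a surface amounts to multiplying by an element $w \in A$, characterized by the fact that $\tau(wa)$ is the supertrace of multiplication by $a$. This supertrace vanishes for $a = 1$ and for nilpotent $a$. Hence $w = 0$, and every connected surface of positive genus is sent to zero.

\begin{theorem}\label{T:large}
Suppose that $\rt$ satisfies \eqref{E:vanishing}. Then there is a symmetric monoidal functor $\rW : \adCob_{\cC,\cI} \to \sVect$ with $\rW(M) = \rL'(M)$ for every closed morphism $M$, and with
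\[
\rW(\Sigma) = \rU(\Sigma) \otimes A
\]
for every connected object $\Sigma$.
\end{theorem}

\begin{proof}
It is enough to work with disjoint unions of connected objects. Let $N$ be a connected morphism from $\Sigma_1 \sqcup \dots \sqcup \Sigma_k$ to $\Sigma'_1 \sqcup \dots \sqcup \Sigma'_l$. For connected morphisms $M_i : \varnothing \to \Sigma_i$ and $M'_j : \Sigma'_j \to \varnothing$, consider
\[
\rL'\big( (M'_1 \sqcup \dots \sqcup M'_l) \circ N \circ (M_1 \sqcup \dots \sqcup M_k) \big).
\]
If we fix all the arguments but one, the rest of this manifold is a connected admissible morphism with a single boundary component. So this multilinear form descends to the spaces $\rU(\Sigma_i)$ and $\rU'(\Sigma'_j)$. By Proposition \ref{P:connected}, it defines a linear map
\[
\rU(N) : \bigotimes_i \rU(\Sigma_i) \to \bigotimes_j \rU(\Sigma'_j).
\]
Let $A(N) : A^{\otimes k} \to A^{\otimes l}$ be the map assigned to the connected surface of genus zero with $k$ inputs and $l$ outputs. We regard the spaces $\rU(\Sigma)$ as even, and we set
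\[
\rW(N) = \rU(N) \otimes A(N).
\]
We extend $\rU$, $A$ and $\rW$ to all objects and morphisms by taking tensor products over components. The signature defect $n$ contributes $\delta^n$ to $\rU$, however it is distributed. Then $\rW$ preserves identities, tensor products and symmetries, and it equals $\rL'$ on closed morphisms.

It remains to check a composition $M_2 \circ M_1$, which we may assume connected. Let $\Gamma$ be the graph whose vertices are the components of $M_1$ and $M_2$, and whose edges are the components of the gluing surface. The map $A(M_2) \circ A(M_1)$ is the one assigned to a connected surface of genus $b_1(\Gamma)$.

Suppose $\Gamma$ is not a tree. Then $A(M_2) \circ A(M_1) = 0$, so $\rW(M_2) \circ \rW(M_1) = 0$. Moreover, some component of the gluing surface is non-separating in $M_2 \circ M_1$, and it meets no red edge. By Lemma \ref{L:nonsep} and \eqref{E:vanishing}, we get $\rU(M_2 \circ M_1) = 0$. So $\rW(M_2 \circ M_1) = 0$ as well.

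Suppose $\Gamma$ is a tree. Then $A(M_2) \circ A(M_1) = A(M_2 \circ M_1)$, and we must prove the same for $\rU$. The composition can be performed one edge of $\Gamma$ at a time. Each step glues two distinct connected morphisms $N_1$ and $N_2$ along one connected surface $\Sigma$. Once all their other boundary components are capped, $N_1$ defines a vector of $\rU(\Sigma)$ and $N_2$ a vector of $\rU'(\Sigma)$. The value of $\rL'$ on the glued manifold is by definition the pairing of these vectors. So the map assigned to the glued morphism is the contraction of $\rU(N_1)$ and $\rU(N_2)$ along $\rU(\Sigma)$. Induction on the number of edges concludes the proof.
\end{proof}

Together with Lemma \ref{L:large}, this proves Theorem \ref{T:main}(2) for $\cI \neq \Proj$.

\begin{proof}[Proof of Corollary \ref{C:Hennings}]
Take $\cI = \cC$ with the categorical trace, so that all cobordisms are admissible. For $p = 0$ we apply Theorem \ref{T:main}(2). In any characteristic, the invariant of $S^1 \times S^2$ is $\cD^{-2} \chi_{\one}$. If it vanishes, then $\chi$ vanishes on $\cE$ by Lemma \ref{L:meridian}(2), so $\chi_Y^2 = 0$ by Lemma \ref{L:meridian}(3). As $\chi_Y$ commutes with every $h \in \End(Y)$, the composition $\chi_Y \circ h$ is nilpotent and has trace zero. So Theorem \ref{T:large} applies.
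\end{proof}

\begin{remark}
If $p > 0$, we can replace $A$ by the even algebra $\kk[\xi]/(\xi^p)$, with any linear form such that $\tau(1) = \tau(\xi^{p-1}) = 1$. The TQFT of Theorem \ref{T:large} then takes values in ordinary vector spaces.
\end{remark}

\section{Obstructions, examples and related constructions}\label{S:examples}

In this section we complete the proof of Theorem \ref{T:main}, and we specialize it to Hopf algebras.

\subsection{Obstructions}

Suppose that a TQFT $\rW$ with values in super vector spaces extends $c\,\rL'$. For $X \in \cI$, the space $\rW(S_X)$ is dualizable, hence finite-dimensional. By \eqref{E:trace},
\begin{equation}\label{E:supertrace}
\str \rW(C_f)^k = c\, \cD^{-2}\, \rt_X(\chi_X \circ f^k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Take $f$ as in Lemma \ref{L:nilpotent}. Then \eqref{E:supertrace} is non-zero for $k = 1$ and zero for all large $k$. For $k \geq 1$, its left-hand side is $\sum_\alpha n_\alpha \alpha^k$. Here $\alpha$ runs over the non-zero eigenvalues of $\rW(C_f)$, and $n_\alpha \in \kk$ is the superdimension of the generalized eigenspace. By the Vandermonde determinant, all the $n_\alpha$ vanish. This contradicts the case $k = 1$.
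\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(4)]
Sufficiency was proved in Section \ref{S:TQFT}. Conversely, let $p = 0$ and suppose that $\rW$ takes values in ordinary vector spaces.

If $\cI \neq \Proj$, then \eqref{E:vanishing} and \eqref{E:supertrace} give $\rW(S_Y) = 0$ for all $Y \in \cI$. Choose $X \in \cI$ and $f \in \End(X)$ with $\rt_X(f) \neq 0$. The closure of $f$ in $S^3$ has non-zero invariant. After fusing two of its strands, it factors through $S_{X \otimes X^*}$, a contradiction.

If $\cI = \Proj$, then Lemma \ref{L:cutting} and \eqref{E:supertrace} give
\[
\dim \rW(S_{P_e}) = c\, \cD^{-2} \zeta\, d_e \qquad \text{for all } e \in \Irr \cE.
\]
Taking $e = \one$ shows that $c\, \cD^{-2} \zeta$ is a positive integer. So no $d_e$ is negative, which means $z = 1$.
\end{proof}

\begin{remark}
For $\cI = \Proj$, the universal construction without tags is monoidal only if $G = 1$. When $p$ divides $|G|$, this follows from Theorem \ref{T:main}(3). Otherwise, let $e \neq \one$ be simple and transparent. That construction sends $S_{P_e}$ to zero, because $\cC(P_e,\one) = 0$. But the invariant of $S^1 \times S_{P_e}$ is $\cD^{-2} \zeta\, d_e \neq 0$.
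\end{remark}

\subsection{Renormalized Hennings invariants}

Let $\cC$ be the category of modules over a finite-dimensional non-degenerate unimodular ribbon Hopf algebra $H$, with right integral $\lambda$ and pivotal element $g$. Normalize the trace on $\Proj$ by $\rt_H(f) = \lambda(g f(1))$. Then $\rL'_{\cC,\Proj}$ is the invariant $\mathrm{H}'_\cC$ of \cite{DGP18}, as explained in \cite{DGGPR22}.

\begin{corollary}
The invariant $\mathrm{H}'_\cC$ extends to a TQFT with values in super vector spaces if and only if $p \nmid |G|$. In that case $\rV(M) = |G|\, \mathrm{H}'_\cC(M)$ for every closed connected $M$.
\end{corollary}

\begin{proof}
Only the value of $\nu$ remains to be computed. The endomorphism $\chi$ is the action of a central element $\gamma \in H$, and $\cD^2 = \lambda(\gamma)$ by Lemma \ref{L:meridian}(4). Let $\rho \in \End(H)$ be right multiplication by $g^{-1}$. Then $\rt_H(\chi_H \circ \rho) = \lambda(\gamma)$. On the other hand, $\sum_i \rt_H(y_{e,i} \circ x_{e,i} \circ \rho)$ is the trace of precomposition with $\rho$ on $\cC(H,e) \cong e$. This is the trace of $g^{-1}$ on $e$, which is $d_e$. Lemma \ref{L:cutting} now gives $\cD^2 = \zeta \sum_e d_e^2 = \zeta\, |G|$.
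\end{proof}

The negative case does occur. If $p$ divides $|G|$, the group algebra $\kk G$ with trivial R-matrix and trivial ribbon element is unimodular and non-degenerate, and all its modules are transparent. Compare with the examples in positive characteristic in \cite{CGHP26}.

\subsection{Logarithmic Hennings invariants}

Let $U$ be restricted quantum $\mathfrak{sl}_2$ over $\mathbb{C}$, and let $D$ be its ribbon extension, obtained by adjoining a square root $k$ of $K$. By \cite[Subsection 4.3]{DGP18}, $D$ is unimodular and non-degenerate but not factorizable, and its invariant $\mathrm{H}'_\cC$ contains the logarithmic Hennings invariant of \cite{BBG18}.

The monodromy matrix of $D$ is a non-degenerate element of $U \otimes U$ \cite{FGST06}. So a module is transparent if and only if $U$ acts on it through the counit. There are two such simple modules, on which $k$ acts by $\pm 1$. Both have dimension $1$, since the pivotal element is a power of $K$. Thus $G = \Z/2$ and $z = 1$. Twice $\mathrm{H}'_\cC$ therefore extends to a TQFT with values in ordinary vector spaces, which carry an involution commuting with all cobordisms.

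\subsection{An example with odd transparent objects}

Let $p = 0$, and let $\cC$ be the category of supermodules over the exterior algebra on two odd primitive generators $x$ and $y$. Equip it with the R-matrix $\exp(x \otimes y - y \otimes x)$ and the twist $1 + 2xy$. This is, up to conventions, the example studied by Kerler in \cite{K03}. The category is unimodular. It is twist non-degenerate because the integral extracts the coefficient of $xy$.

The monodromy is $\exp(2(x \otimes y - y \otimes x))$, so the transparent objects are those on which $x$ and $y$ act by zero. Hence $\cE = \sVect$ and $z \neq 1$. The category $\cC$ has no modularization, since it contains a transparent object of dimension $-1$. By Theorem \ref{T:main}, its renormalized invariant extends to a TQFT with values in super vector spaces, and to none with values in ordinary vector spaces.

\end{document}
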